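\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}{Question}

\title{Midpoint convexity and diameter 2 in $C[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Abrahamsen, H\'ajek, Nygaard,
  Talponen, and Troyanski that every countable base of $[0,1]$ determines
  a midpoint locally uniformly rotund (MLUR) renorming of $C[0,1]$ with
  the diameter 2 properties D2P and LD2P+. Each of these renormings is
  shown to have convex combinations of slices of arbitrarily small
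  diameter. The equation $\|I-P\|=1+\|P\|$ for weakly compact projections,
  announced in their preprint, fails for all of these norms. We obtain it,
  and even the Daugavet property, for another equivalent MLUR norm on
  $C[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space with unit ball $B_X$, unit sphere
$S_X$, and identity operator $I$. The space is \emph{midpoint locally
uniformly rotund} (MLUR) if $\|x\pm y_k\|\to\|x\|$ forces $\|y_k\|\to0$.
The \emph{slices} of $B_X$ are the sets
\[S(x^*,\eps)=\{x\in B_X: x^*(x)>1-\eps\},
  \qquad x^*\in S_{X^*},\ \eps>0.\]

\begin{defn}
  The space $X$ is said to have
  \begin{enumerate}
  \item[a)] the \emph{D2P} if all non-empty relatively weakly open subsets
    of $B_X$ are of diameter 2;
  \item[b)] the \emph{LD2P+} if $\sup_{y\in S}\|x-y\|=2$ whenever $S$ is a
    slice and $x\in S\cap S_X$;
  \item[c)] the \emph{Daugavet property} if $\|I+T\|=1+\|T\|$ for all
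    operators $T$ of rank one.
  \end{enumerate}
\end{defn}

Abrahamsen, H\'ajek, Nygaard, Talponen, and Troyanski \cite{AHNTT}
discovered that an MLUR space can satisfy a) and b). Their examples are
renormings $X_D$ of $C[0,1]$, one for each countable base $D$ of $[0,1]$.
To get the LD2P+ they take the Lebesgue decomposition of the measure
defining a slice, and alter a function on intervals adapted to that
measure. The D2P is then deduced from rotundity by Choquet's lemma in the
bidual. Choquet's lemma is also used in \cite[Example~2.2]{BLR} to extend
b) from slices to relatively weakly open sets. We know of no other proof
in the literature.

In Section \ref{sec:main} we prove their theorem from one inequality and
one formula. The inequality comes from the parallelogram law in $\R$, and
gives both the equivalence of the norm and its rotundity. The formula
defines a sequence which converges weakly to a given unit vector while
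staying at distance almost 2 from it. Since the sequence does not depend
on any functional, it yields a), b), and the extension in \cite{BLR} at
once. No measure is decomposed, no intervals are selected, and neither
Choquet's lemma nor the bidual appears. Two ideas are kept from
\cite{AHNTT}: covering $[0,1]$ by sets of small oscillation, and reversing
the sign of a function close to points where it is large. The section ends
by showing that each $X_D$ has small convex combinations of slices. In
\cite[Theorem~2.11]{AHNTT} such an example required an $\ell_2$-sum over
specially designed bases.

Section \ref{sec:proj} concerns a further assertion in the abstract of the
preprint version of \cite{AHNTT}, whose numbering we follow: $C[0,1]$ has
an MLUR renorming in which $\|I-P\|=1+\|P\|$ for every weakly compact
projection $P$. (The published abstract omits it.) We show that this
equation fails in every $X_D$, and then prove the assertion with a
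different norm, which has the Daugavet property. The first strictly convex
Banach space with that property was found recently by Dantas, Kaasik, and
Perreau \cite{DKP}. It is a renorming of $L_1[0,1]$ and, as they observe,
it is not MLUR. We are not aware of an earlier MLUR example.

Two questions are posed in Section \ref{sec:quest}.

We use three classical facts about a compact metric space $K$. Section
\ref{sec:main} needs only the first.
\begin{enumerate}
\item[(F1)] A bounded sequence in $C(K)$ which converges pointwise to
  $x\in C(K)$ converges weakly to $x$ (dominated convergence).
\item[(F2)] A weakly compact operator on $C(K)$ maps weakly convergent
  sequences to norm convergent ones (the Dunford--Pettis property,
  \cite[Section~5.4]{AK}).
\item[(F3)] If $K$ is uncountable, then $C(K)$ is isomorphic to $C[0,1]$
  (Milutin's theorem, \cite[Section~4.4]{AK}).
\end{enumerate}

\section{The MLUR spaces $X_D$ and the D2P}\label{sec:main}

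Fix any base $D=(D_n)_{n=1}^\infty$ of non-empty open subsets of $[0,1]$.
As in \cite{AHNTT}, $X_D$ denotes $C[0,1]$ equipped with
\[\|x\|_D=\Big(\sum_{n=1}^\infty2^{-n}\|x\|_n^2\Big)^{1/2},
  \qquad\text{where }\|x\|_n=\sup_{t\in D_n}|x(t)|.\]

\begin{prop}\label{prop:mlur}
  $\|\cdot\|_D$ is an equivalent MLUR norm on $C[0,1]$.
\end{prop}

\begin{proof}
  Fix $x\in C[0,1]$ and $\eps>0$. The sets $D_n$ on which $x^2$ oscillates
  by at most $\eps$ cover $[0,1]$, and for some $N$ so do those among them
  with $n\le N$. For $t$ in such a set and any $y\in C[0,1]$,
  \begin{align*}
    2y(t)^2&=(x(t)+y(t))^2+(x(t)-y(t))^2-2x(t)^2\\
    &\le\big[\|x+y\|_n^2+\|x-y\|_n^2-2\|x\|_n^2\big]+2\eps.
  \end{align*}
  By convexity the bracket is non-negative for every $n\in\N$. Hence
  \begin{equation}\label{eq:mlur}
    \|y\|_\infty^2\le
    2^{N-1}\big[\|x+y\|_D^2+\|x-y\|_D^2-2\|x\|_D^2\big]+\eps.
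  \end{equation}
  For $x=0$ this shows that $B_{X_D}$ is uniformly bounded. As
  $\|\cdot\|_D\le\|\cdot\|_\infty$, the two norms are equivalent. If
  $\|x\pm y_k\|_D\to\|x\|_D$, then \eqref{eq:mlur} gives
  $\limsup_k\|y_k\|_\infty^2\le\eps$ for every $\eps>0$.
\end{proof}

\begin{prop}\label{prop:seq}
  Given $x\in S_{X_D}$ and $\eps>0$, there is a sequence $(y_k)$ in
  $B_{X_D}$ which converges weakly to $x$ and satisfies
  $\liminf_k\|x-y_k\|_D>2-\eps$.
\end{prop}

\begin{proof}
  Pick $N$ and points $t_n\in D_n$ with
  $2\big(\sum_{n\le N}2^{-n}x(t_n)^2\big)^{1/2}>2-\eps$. Let $d(t)$ be the
  distance from $t$ to $\{t_1,\dots,t_N\}$, and put
  \[y_k(t)=x(t)\cos\big(2\pi\min\{1,k\,d(t)\}\big).\]
  Then $|y_k|\le|x|$, so $y_k\in B_{X_D}$. For each $t$ we eventually have
  $y_k(t)=x(t)$, so $y_k\to x$ weakly by (F1). If $n\le N$ and $k$ is
  large, one of the points $s=t_n\pm\frac1{2k}$ lies in $D_n$ and has
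  $d(s)=\frac1{2k}$, whence $y_k(s)=-x(s)$. Thus
  $\liminf_k\|x-y_k\|_n\ge2|x(t_n)|$ for $n\le N$, and the estimate
  follows.
\end{proof}

This already gives the main theorem of \cite{AHNTT} (Theorem~2.3 there).

\begin{thm}\label{thm:main}
  Every $X_D$ is an MLUR renorming of $C[0,1]$ with the D2P and the LD2P+.
\end{thm}

\begin{proof}
  Rotundity is Proposition \ref{prop:mlur}. Let $W$ be a non-empty
  relatively weakly open subset of $B_{X_D}$, for instance a slice. It
  meets $S_{X_D}$ because $X_D$ is infinite-dimensional, and Proposition
  \ref{prop:seq} gives $\sup_{y\in W}\|x-y\|_D=2$ for every
  $x\in W\cap S_{X_D}$.
\end{proof}

For convex combinations of slices we use point evaluations, as is done in
\cite[Lemma~2.9 and Proposition~2.10]{AHNTT}. Estimating the averages in
the supremum norm removes all restrictions on the base.

\begin{lem}\label{lem:dirac}
  If $t\in[0,1]\setminus\overline{D_m}$ and $0<\eta<1$, then
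  $\|x\|_m^2\le2^{m+1}\eta$ for all $x$ in the slice
  $S(\delta_t/\|\delta_t\|,\eta)$ of $B_{X_D}$.
\end{lem}

\begin{proof}
  Let $\omega$ be the sum of $2^{-n}$ over all $n$ with
  $t\in\overline{D_n}$. Tent functions of height 1 shrinking to $t$ have
  norms tending to $\sqrt\omega$, so $\omega\|\delta_t\|^2\ge1$. For $x$
  in the slice,
  \[1\ge\omega x(t)^2+2^{-m}\|x\|_m^2
     \ge(1-\eta)^2+2^{-m}\|x\|_m^2.\qedhere\]
\end{proof}

\begin{thm}
  The unit ball of every $X_D$ contains convex combinations of slices of
  arbitrarily small diameter.
\end{thm}

\begin{proof}
  Take disjoint open intervals $U_1,\dots,U_r\subset[0,1]$ and points
  $t_j\in U_j$. The compact set $[0,1]\setminus U_j$ is covered by
  finitely many $D_m$ whose closures miss $t_j$. So Lemma \ref{lem:dirac}
  provides a slice $S_j$ whose members satisfy $|x|\le1/r$ off $U_j$. If
  $C$ bounds $\|\cdot\|_\infty$ on $B_{X_D}$, then every
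  $x\in\frac1r(S_1+\dots+S_r)$ has $\|x\|_D\le\|x\|_\infty\le(C+1)/r$.
\end{proof}

\section{Weakly compact projections and the Daugavet property}
\label{sec:proj}

In the preprints of \cite[Theorem~3.6]{AHNTT} and
\cite[Section~3]{ALNT} it is stated that the LD2P+ implies
$\|I-P\|=1+\|P\|$ for all weakly compact projections. In $X_D$ the
equation holds when $\|P\|=1$, but not in general.

\begin{prop}\label{prop:proj}
  Every non-zero weakly compact projection $P$ on $X_D$ satisfies
  $\|I-P\|\ge2$. The rank one projection $Px=x(0)\mathbf1$ satisfies
  $\|I-P\|<1+\|P\|$.
\end{prop}

\begin{proof}
  Apply Proposition \ref{prop:seq} to a unit vector $x=Px$. By (F2),
  $Py_k\to x$ in norm, so $\|I-P\|\ge\liminf_k\|y_k-Py_k\|_D>2-\eps$.

  Now let $Px=x(0)\mathbf1$ and $a=\|P\|=\|\delta_0\|$. Suppose that
  $x_k\in B_{X_D}$ and $\|x_k-Px_k\|_D\to1+a$. Then $|x_k(0)|\to a$. Fix
  $m$ with $0\notin\overline{D_m}$. Lemma \ref{lem:dirac}, applied to
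  $\pm x_k$, gives $\|x_k\|_m\to0$. By the Cauchy--Schwarz inequality for
  the terms with $n\ne m$,
  \[\|x_k-Px_k\|_D^2\le\sum_n2^{-n}(\|x_k\|_n+a)^2
    \le1+a^2+2a\sqrt{1-2^{-m}}+o(1),\]
  a contradiction.
\end{proof}

A different norm is therefore needed. It will be a sum of countably many
norms, each having a corner at one point of a dense sequence. Summing
norms in this way is a standard renorming device (see \cite{DGZ}). The
point here is to make the same vectors witness the Daugavet equation for
all the summands. Constructing Daugavet norms by successively adjoining
$\ell_1$-directions is an idea found in \cite{K} and \cite{KW}, and,
combined with Hahn--Banach extensions, in \cite{H}.

By (F3) we may work in $C(K)$, where
\[K=\{0,\pm1,\pm\tfrac12,\pm\tfrac13,\dots\}^{\N}.\]
Let $E_n$ consist of the functions in $C(K)$ which depend only on the
coordinates $t_1,\dots,t_{n-1}$. By the Stone--Weierstrass theorem
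$\bigcup_nE_n$ is dense. Hence we can choose $y_n\in E_n$ with
$\|y_n\|_\infty=1$ so that every $y$ with $\|y\|_\infty=1$ is the limit of
a subsequence of $(y_n)$. For $n,i\in\N$ put
\[w_{n,i}(t)=\begin{cases}
    \sign t_n&\text{if }|t_n|=1/i,\\
    y_n(t)&\text{otherwise.}
  \end{cases}\]
Then $w_{n,i}\in E_{n+1}$ and $\|w_{n,i}\|_\infty=1$, and by (F1)
$w_{n,i}\to y_n$ weakly as $i\to\infty$. For a norm $p$ write
\[R_p(x,z)=p(x+z)+p(x-z)-2p(x)\ge0.\]

\begin{lem}\label{lem:corner}
  For each $k\in\N$ there is a norm $p=p_k$ on $C(K)$ such that
  \begin{enumerate}
  \item[a)] $\|\cdot\|_\infty\le p\le3\|\cdot\|_\infty$;
  \item[b)] $p(x+w_{n,i})=p(x)+p(y_n)$ whenever $n\ge k$, $x\in E_n$, and
    $i\in\N$;
  \item[c)] for every $z\in C(K)$ there is $\lambda$ with
    $|\lambda|\le\|z\|_\infty$ and
    $\|z-\lambda y_k\|_\infty\le2R_p(y_k,z)$.
  \end{enumerate}
\end{lem}

\begin{proof}
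  Let $B$ be the usual unit ball of $C(K)^*$. Put
  $F_k=\{f\in3B:|f(y_k)|\le1\}$ and, recursively for $n\ge k$,
  \[c_n=\max_{f\in F_n}f(y_n),\qquad
    F_{n+1}=\{f\in F_n:|f(w_{n,i})|\le c_n\text{ for all }i\}.\]
  These sets are symmetric and weak$^*$ compact. Let
  $F=\bigcap_{n\ge k}F_n$ and $p(u)=\max_{f\in F}f(u)$.

  a) By induction, $B\subset F_n\subset3B$ and $1\le c_n\le3$. This gives
  a), and also $p(y_k)=1$.

  b) Fix $f\in F_n$ and $i$, and let $A=\{t\in K:|t_n|=1/i\}$. On $A$ the
  sign of $t_n$ varies independently of $t_1,\dots,t_{n-1}$. So for
  $x\in E_n$ and $\lambda\in\R$,
  \[|f(x)+\lambda c_n|\le3(\|x\|_\infty+|\lambda|)
    =3\sup_A|x+\lambda w_{n,i}|.\]
  By the Hahn--Banach theorem there is a functional $g$ with $g=f$ on
  $E_n$, $g(w_{n,i})=c_n$, and $|g(u)|\le3\sup_A|u|$ for all $u$. Whether
  a member of $3B$ lies in $F_n$ depends only on its restriction to $E_n$,
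  so $g\in F_n$. For $j\ne i$ we have $w_{n,j}=y_n$ on $A$, so
  $|g(w_{n,j})|=|g(y_n)|\le c_n$. Thus $g\in F_{n+1}$.

  Repeat this step at the levels $n+1,n+2,\dots$ and take a weak$^*$
  cluster point. We obtain a member of $F$ which equals $f$ on $E_n$ and
  takes the value $c_n$ at $w_{n,i}$. As $f\in F_n$ was arbitrary,
  $p(y_n)=c_n$ and $p(x+w_{n,i})\ge p(x)+c_n$ for $x\in E_n$. The reverse
  inequality holds because $p(w_{n,i})\le c_n$.

  c) Choose $s\in K$ and $e=\pm y_k$ with $e(s)=1$, and put
  $R=R_p(y_k,z)=p(e+z)+p(e-z)-2$. Evaluating functionals at $e\pm z$ shows
  that
  \begin{equation}\label{eq:states}
    |f(z)-f'(z)|\le R\quad\text{if }f,f'\in F\text{ and }f(e)=f'(e)=1.
  \end{equation}
  Given $t\in K$, let
  \[t'=(s_1,\dots,s_{k-1},-t_k,-t_{k+1},\dots),\qquad
    g=\delta_t+(1-e(t))\delta_{t'}.\]
  Then $e(t')=1$, $g(e)=1$, and $g\in F_k$. Let $n\ge k$. If $|t_n|=1/i$,
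  then $|g(w_{n,i})|=|e(t)|\le c_n$, and otherwise $g(w_{n,i})=g(y_n)$. By
  induction $g\in F$. Applying \eqref{eq:states} to the pairs
  $g,\delta_{t'}$ and $\delta_{t'},\delta_s$ we get
  \[|z(t)-e(t)z(t')|\le R,\qquad|z(t')-z(s)|\le R.\]
  Hence $\|z-z(s)e\|_\infty\le2R$.
\end{proof}

\begin{thm}\label{thm:daugavet}
  There is an equivalent MLUR norm on $C[0,1]$ in which
  $\|I+T\|=1+\|T\|$ for every weakly compact operator $T$. In particular,
  $\|I-P\|=1+\|P\|$ for every weakly compact projection $P$.
\end{thm}

\begin{proof}
  On $C(K)$ take the equivalent norm $\|u\|=\sum_{k\ge1}2^{-k}p_k(u)$.

  To see that it is MLUR, let $\|x\pm z_m\|\to\|x\|$, where we may assume
  $\|x\|_\infty=1$. Then $M=\sup_m\|z_m\|_\infty<\infty$, and
  $R_{p_k}(x,z_m)\to0$ for each $k$, since these terms are non-negative
  and their weighted sum tends to 0. By a) and c) of Lemma
  \ref{lem:corner},
  \begin{align*}
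    \dist_\infty(z_m,\R x)
    &\le2R_{p_k}(y_k,z_m)+M\|x-y_k\|_\infty\\
    &\le2R_{p_k}(x,z_m)+(24+M)\|x-y_k\|_\infty.
  \end{align*}
  As $y_k$ can be taken arbitrarily close to $x$, there are scalars
  $\lambda_m$ with $z_m-\lambda_mx\to0$. Now
  $\max_\pm\|x\pm z_m\|=(1+|\lambda_m|)\|x\|+o(1)$, so $\lambda_m\to0$ and
  $z_m\to0$.

  Next let $T$ be weakly compact. By (F2) we can pick $w_n=w_{n,i(n)}$
  with $\|Tw_n-Ty_n\|\to0$. For $x\in E_n$, using b) for $k\le n$ and a)
  for $k>n$ gives
  \[\big|\|x+w_n\|-\|x\|-\|y_n\|\big|\le6\cdot2^{-n}.\]
  By density, $\|x+w_n\|-\|y_n\|\to\|x\|$ for every $x\in C(K)$. Given $y$
  with $\|y\|_\infty=1$, pass to a subsequence along which $y_n\to y$.
  Taking $x=0$ and $x=Ty$ we find
  \[\|w_n\|\to\|y\|,\qquad\|w_n+Tw_n\|\to\|y\|+\|Ty\|.\]
  So $\|I+T\|\ge1+\|Ty\|/\|y\|$ for all such $y$, which proves the
  equation. Finally, transfer the norm to $C[0,1]$ by (F3).
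\end{proof}

Like every space with the Daugavet property, this one has the D2P
\cite[Theorem~4.4]{ALN} and the LD2P+ \cite{IK}.

\section{Questions}\label{sec:quest}

The norms $\|\cdot\|_D$ are lattice norms. The construction in Section
\ref{sec:proj} disregards the order, and it relies on the product
structure of $K$.

\begin{quest}
  Is there an equivalent lattice norm on $C[0,1]$ which is MLUR and has
  the Daugavet property?
\end{quest}

\begin{quest}
  Can every separable space with the Daugavet property be renormed to be
  MLUR while keeping that property?
\end{quest}

\begin{thebibliography}{AHNTT}

\bibitem[AHNTT]{AHNTT}
T.~A. Abrahamsen, P.~H\'ajek, O.~Nygaard, J.~Talponen, and S.~Troyanski,
\emph{Diameter 2 properties and convexity}, preprint, arXiv:1506.05237
(2015); published in Studia Math. \textbf{232} (2016), 227--242.

\bibitem[ALN]{ALN}
T.~A. Abrahamsen, V.~Lima, and O.~Nygaard, \emph{Remarks on diameter 2
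properties}, J. Convex Anal. \textbf{20} (2013), 439--452.

\bibitem[ALNT]{ALNT}
T.~A. Abrahamsen, V.~Lima, O.~Nygaard, and S.~Troyanski, \emph{Diameter
two properties, convexity and smoothness}, arXiv:1606.00221.

\bibitem[AK]{AK}
F.~Albiac and N.~J. Kalton, \emph{Topics in Banach space theory}, Graduate
Texts in Mathematics 233, Springer, 2006.

\bibitem[BLR]{BLR}
J.~Becerra Guerrero, G.~L\'opez-P\'erez, and A.~Rueda Zoca,
\emph{Diametral diameter two properties in Banach spaces},
arXiv:1509.02061.

\bibitem[DKP]{DKP}
S.~Dantas, J.~K. Kaasik, and Y.~Perreau, \emph{A strictly convex and
smooth Banach space with the Daugavet property}, arXiv:2609.12562.

\bibitem[DGZ]{DGZ}
R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in
Banach spaces}, Longman, Harlow, 1993.

\bibitem[H]{H}
S.~Hamad, \emph{A selection criterion for Daugavet renormings},
arXiv:2612.37719.

\bibitem[IK]{IK}
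Y.~Ivakhno and V.~Kadets, \emph{Unconditional sums of spaces with bad
projections}, Visn. Khark. Univ. Ser. Mat. Prykl. Mat. Mekh. \textbf{645}
(2004), 30--35.

\bibitem[K]{K}
V.~Kadets, \emph{Some remarks concerning the Daugavet equation},
Quaestiones Math. \textbf{19} (1996), 225--235.

\bibitem[KW]{KW}
V.~Kadets and D.~Werner, \emph{A Banach space with the Schur and the
Daugavet property}, Proc. Amer. Math. Soc. \textbf{132} (2004),
1765--1773.

\end{thebibliography}

\end{document}
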